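\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Lef}{\mathsf{L}}
\newcommand{\stw}{\mathsf{S}_{12}}
\newcommand{\lstw}{\mathsf{LS}_{12}}
\newcommand{\GK}{\mathsf{GK}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}

\title{The first appearances of $\mathsf{LS}_{12}$ in the cohomology of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

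\begin{document}

\begin{abstract}
We give a short proof of the theorem of Canning, Larson, Payne, and Willwacher that determines the weight 13 compactly supported cohomology of $\M_{g,n}$ for $3g+2n\leq 27$. In this range, the cohomology is carried by a small graph complex that comes from powers of the universal elliptic curve, and only one coefficient of its differential has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

The odd cohomology of the moduli spaces of stable curves begins in degree 11, with the motivic structure $\stw=H^{11}(\Mb_{1,11})$ of the discriminant cusp form \cite{BFP,CLP}. In degree 13 it consists of copies of the Tate twist $\lstw=\Lef\otimes\stw$, where $\Lef=H^2(\mathbb{P}^1)$ \cite{CLPW1}. Graph complexes turn these facts into information about the open moduli spaces $\M_{g,n}$. This was carried out in weight 11 by Payne and Willwacher \cite{PW11}, and in weight 13 by Canning, Larson, Payne, and Willwacher \cite{CLPW2}.

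The purpose of this note is to simplify the proof of the weight 13 theorem of \cite{CLPW2}. The weight 15 results of that paper are independent of it and are not discussed here. All cohomology has rational coefficients, and isomorphisms of motivic structures respect both Hodge structures and Galois actions.

\subsection{The first classes of weight 13}

Write $V_\lambda$ for the irreducible representation of $\bbS_n$ indexed by a partition $\lambda$, and $\delta_{0,n}$ for the Kronecker delta. We prove the following two statements, which are \cite[Proposition~1.1 and Theorem~1.2]{CLPW2}.

\begin{prop}\label{prop:vanishing}
The group $\gr^W_{13}H^*_c(\M_{g,n})$ vanishes for $3g+2n\leq 25$.
\end{prop}

\begin{thm}\label{thm:main}
Let $g\geq 1$ and $3g+2n\in\{26,27\}$. Then $\gr^W_{13}H^*_c(\M_{g,n})$ is concentrated in degree $3g+n-2-\delta_{0,n}$, where it is $\bbS_n$-equivariantly isomorphic to $Z_{g,n}\otimes\lstw$, with
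\[
Z_{g,n}=
\begin{cases}
V_{1^n} & \text{for } (g,n)=(2,10),\ (4,7),\ (6,4),\ (8,1),\\
V_{21^{10}} & \text{for } (g,n)=(1,12),\\
V_{1^n}\oplus V_{21^{n-2}}^{\oplus 2} & \text{for } (g,n)=(3,9),\ (5,6),\ (7,3),\\
\Q & \text{for } (g,n)=(9,0).
\end{cases}
\]
\end{thm}

\noindent The last case says that $\gr^W_{13}H^{24}_c(\M_9)\cong\lstw$. In genus $0$ there is no cohomology of odd weight. The statement printed in \cite{CLPW2} has $Z_{3,9}\cong V_{1^9}$. That entry is a misprint: the table that concludes the proof in \cite[\S3.5]{CLPW2} has the value given above, and our argument confirms it.

\subsection{The method and earlier work}

The proof in \cite{CLPW2} replaces the Getzler--Kapranov complex by a quasi-isomorphic quotient. This step uses explicit relations in $H^{13}(\Mb_{1,n})$, the cohomology of one-vertex complexes in weights 0, 2, 11 and 13, and two nested spectral sequences. For $3g+2n=27$ the quotient has twenty families of generators, whose differentials are then worked out in turn. Belli has used the same quotient to treat $3g+2n=28$ \cite{Belli}.

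We pass to a subcomplex instead. Contracting rational tails maps $\Mb_{1,n}$ onto a compactified power of the universal elliptic curve, whose thirteenth cohomology is given by a single Schur functor. The classes pulled back from this space are stable under restriction to the boundary, so they span a subcomplex. Modulo these classes, $H^{13}$ is a direct sum of Gysin images, with the same description in every genus, and this makes it easy to see that the quotient complex is acyclic for $3g+2n\leq 27$. The subcomplex has one generator when $3g+2n=26$, and reduces to three shapes of graph when $3g+2n=27$. We never need an explicit relation among boundary classes. On the other hand, our reduction is limited to the range of the theorem, while that of \cite{CLPW2} holds for all $g$ and $n$.

No result of \cite{CLPW2} is used. Like that paper, we start from the known odd cohomology of $\Mb_{g,n}$, recalled in \S\ref{sec:reminder}. Several ideas are borrowed. The excess $3g+2n-25$, and its control through the symmetries of loops and the components left after deleting the genus 1 vertex, come from \cite[Section~4]{PW11}; see also \cite[Section~3]{CLPW1}. We record Gysin images by crossed edges as in \cite{CLPW2}. Graph complexes with one vertex decorated by a functor of finite sets are studied in \cite{CLPW3}. The use of Eichler--Shimura theory in Lemma~\ref{lem:split} is standard, cf.\ \cite{Getzler,Petersen}, and the independence of the Gysin images in that lemma was shown in \cite[Section~4]{CLPW1}. What matters here is the choice of their complement.

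\section{A subcomplex in weight 13}

This section constructs the subcomplex and proves that it computes the weight 13 cohomology when $3g+2n\leq 27$.

\subsection{Reminder on the Getzler--Kapranov complex}\label{sec:reminder}

For a vertex $v$ of a stable graph $\Gamma$, put $\Mb_v=\Mb_{g_v,n_v}$ and call $d_v=3g_v-3+n_v$ the \emph{dimension} of $v$. Put $\Mb_\Gamma=\prod_v\Mb_v$. Legs count as half-edges, but not as edges. For a finite set $A$, let $\det A=\Lambda^{|A|}\Q^A$. The Getzler--Kapranov complex of weight $k$ is
\[
\GK^k_{g,n}=\bigoplus_\Gamma\big(H^k(\Mb_\Gamma)\otimes\det E(\Gamma)\big)_{\Aut\Gamma}.
\]
Here $\Gamma$ runs over isomorphism classes of stable graphs of type $(g,n)$, and its summand has degree $k+|E(\Gamma)|$. The differential $\partial$ degenerates a vertex into a graph with one edge in all possible ways, and pulls back the decoration along the gluing map. The new edge is placed first, and each one-edge graph is weighted by the inverse of its number of automorphisms. This complex is a row of the weight spectral sequence, so
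\[
H^j(\GK^k_{g,n})\cong\gr^W_kH^j_c(\M_{g,n});
\]
see \cite{GK} and \cite[Section~2]{PW2}. We abbreviate $\GK^k_v=\GK^k_{g_v,n_v}$, and we identify invariants and coinvariants of finite groups.

For a nonempty finite set $N$, let $U_N\subset\Q^N$ be the space of vectors with coordinate sum zero. It is a covariant functor of $N$. For $S\subset N$, put $N/S=(N\smallsetminus S)\sqcup\{p\}$, and let $N\to N/S$ be the map that sends $S$ to $p$. For $h\geq 1$ there is a gluing map
\[
\iota_S\colon\Mb_{1,N/S}\times\Mb_{h-1,S\sqcup\{q\}}\to\Mb_{h,N},
\]
where $|S|\geq2$ if $h=1$. Its \emph{Gysin map} will always mean $\alpha\mapsto\iota_{S*}(\alpha\otimes 1)$. We use the following known facts.

\begin{enumerate}
\item[(H1)] $H^k(\Mb_{h,N})=0$ for odd $k\leq 9$ \cite{BFP}, and for all odd $k$ if $h=0$ \cite{Keel}.
\item[(H2)] $H^{11}(\Mb_{h,N})=0$ for $h\neq 1$, and $H^{11}(\Mb_{1,N})\cong\Lambda^{10}U_N\otimes\stw$ equivariantly \cite{CLP}.
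\item[(H3)] For $h\geq 2$, the Gysin maps give an isomorphism \cite[Theorem~1.7]{CLPW1}
\[
\bigoplus_{S\subset N}H^{11}(\Mb_{1,N/S})\otimes\Lef\xrightarrow{\ \sim\ }H^{13}(\Mb_{h,N}).
\]
\item[(H4)] If $(h,m)$ is $(0,4)$, $(1,1)$, $(0,5)$ or $(1,2)$, then $\M_{h,m}/\bbS_m$ has the rational cohomology of a point. Hence, by Poincar\'e duality, $(\GK^k_{h,m})_{\bbS_m}$ is acyclic unless $k=2\dim\M_{h,m}$.
\end{enumerate}

\noindent The last fact is classical. Braid groups have the rational cohomology of a circle \cite{Arnold}, so $\M_{0,m}/\bbS_{m-1}$ has that of a point, and the coarse spaces of $\M_{1,1}$ and $\M_{1,2}$ are $\M_{0,4}/\bbS_3$ and $\M_{0,5}/\bbS_4$.

\subsection{Splitting \texorpdfstring{$H^{13}(\Mb_{1,N})$}{H13 in genus 1}}

Define
\[
F_N=\ker\big(\Lambda^{11}U_N\otimes U_N\xrightarrow{\ \wedge\ }\Lambda^{12}U_N\big).
\]
This is the Schur functor $\mathbf{S}_{21^{10}}$ applied to $U_N$. It vanishes for $|N|\leq 11$.

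\begin{lem}\label{lem:split}
There are equivariant embeddings $F_N\otimes\lstw\subset H^{13}(\Mb_{1,N})$ with the following properties.
\begin{enumerate}
\item[(a)] If $|S|\geq2$ and $x\in F_N\otimes\lstw$, then $\iota_S^*x=x'\otimes 1$, where $x'$ is the image of $x$ under the map induced by $F_N\to F_{N/S}$.
\item[(b)] The embedding and the Gysin maps give an isomorphism
\[
(F_N\otimes\lstw)\oplus\bigoplus_{|S|\geq 3}H^{11}(\Mb_{1,N/S})\otimes\Lef\xrightarrow{\ \sim\ }H^{13}(\Mb_{1,N}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_N$ be Hassett's moduli stack of weighted stable $N$-pointed curves of genus 1, for positive weights of sum at most 1 \cite{Hassett}. It is smooth and proper. Its curves are smooth or are cycles of rational curves, and the marked points may coincide freely. The reduction morphism $\rho_N\colon\Mb_{1,N}\to X_N$ contracts all rational tails.

The locus of singular curves in $X_N$ is stratified by finite quotients of tori, so its cohomology has only even weights. Its complement is the abelian scheme over $\M_{1,1}$ with fiber $E^N/E$ over an elliptic curve $E$. The first cohomology of the fibers is $\V\otimes U_N$, where $\V$ is the local system with fibers $H^1(E)$. Odd exterior powers of $\V\otimes U_N$ have no cohomology, because of the elliptic involution. The Leray spectral sequence and the Cauchy formula therefore give
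\begin{align*}
H^{13}(X_N)&=\gr^W_{13}H^1_c\big(\M_{1,1},\Lambda^{12}(\V\otimes U_N)\big)\\
&=\bigoplus_{j=0}^6\gr^W_{13-2j}H^1_c(\M_{1,1},\Sym^{12-2j}\V)\otimes\Lef^j\otimes\mathbf{S}_{2^j1^{12-2j}}U_N.
\end{align*}
By Eichler--Shimura theory \cite{Deligne}, the first factor of the $j$th summand is the motivic structure of level 1 cusp forms of weight $14-2j$. It is $\stw$ for $j=1$ and zero otherwise. Thus $H^{13}(X_N)=F_N\otimes\lstw$, compatibly with permutations of $N$ and with the diagonal maps $X_{N/S}\to X_N$. We embed this group by $\rho_N^*$. Then (a) holds because $\rho_N\circ\iota_S$ is the composite of the first projection, $\rho_{N/S}$, and the diagonal map.

For (b), lower the weights from $(1,\dots,1)$ along a generic path. This factors $\rho_N$ into one step for each $S\subset N$ with $|S|\geq2$. That step is the blow-up of the locus $Y_S$ where the points of $S$ coincide, which has codimension $|S|-1$ and is itself a Hassett space with markings $N/S$; see \cite[Section~4]{Hassett} and \cite[\S3.1]{BM}. Pullback along the birational morphism $\Mb_{1,N/S}\to Y_S$ is injective on cohomology and bijective on holomorphic forms. Since $\stw$ has Hodge types $(11,0)$ and $(0,11)$, it follows from (H1) and (H2) that $Y_S$ has no odd cohomology below degree 11, and that $H^{11}(Y_S)=H^{11}(\Mb_{1,N/S})$.

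The steps with $|S|=2$ are isomorphisms. By the blow-up formula, each of the others adds to $H^{13}$ exactly one summand, the Gysin image of $H^{11}(Y_S)\otimes\Lef$ from the exceptional divisor. This divisor parametrizes curves with a rational tail marked by $S$, and its pullback to $\Mb_{1,N}$ is the image of $\iota_S$, with multiplicity one. This proves (b).
\end{proof}

Consider the graphs in which one vertex of genus 1, with set of half-edges $N$, is decorated by $F_N\otimes\lstw$, and all other vertices are decorated by $1$. Creating a loop at that vertex kills the decoration, by (H1), and its other degenerations are described by Lemma~\ref{lem:split}(a). These graphs therefore span a subcomplex
\begin{equation}\label{eq:inclusion}
\sK_{g,n}\otimes\lstw\subset\GK^{13}_{g,n},
\end{equation}
where $\sK_{g,n}$ is a complex of rational $\bbS_n$-representations.

\begin{prop}\label{prop:reduction}
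For $3g+2n\leq 27$, the inclusion \eqref{eq:inclusion} is a quasi-isomorphism.
\end{prop}

\noindent We prove this in \S\ref{sec:proof}, after a count that will also be used to compute $H^*(\sK_{g,n})$.

\subsection{Stars and excess}

A \emph{centered graph} is a stable graph of type $(g,n)$ with a chosen vertex of genus 1, its \emph{center}. The other vertices are \emph{outer}. A centered graph is a \emph{star} if every edge has at least one end at the center. Contracting the edges that avoid the center turns any centered graph into a star. Conversely, the centered graphs that contract to a given star are obtained by substituting a stable graph of type $(g_w,n_w)$ for each outer vertex $w$.

Fix a star $\Sigma$. Let $N$ be the set of half-edges at the center, and let $J\subset N$ be the set of legs there. Put $R=E(\Sigma)\sqcup J$, so that $R$ is obtained from $N$ by identifying the two halves of each loop. Set
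\[
r=|R|,\qquad \ell=\#\{\text{loops}\},\qquad b=n-|J|,\qquad d=\sum_{w\text{ outer}}d_w.
\]
Let $T\cong(\mathbb{Z}/2)^\ell$ be the subgroup of $\Aut\Sigma$ generated by the flips of the loops. It fixes every edge and acts trivially at the outer vertices. We identify $U_R$ with $U_N^T$, and for a loop $\lambda=\{s,t\}$ we put $u_\lambda=s-t\in U_N$. The \emph{excess} is $e=3g+2n-25$.

\begin{lem}\label{lem:star}
For every star $\Sigma$, the following hold.
\begin{enumerate}
\item[(a)] $e=2(r-11)+\ell+b+d$.
\item[(b)] $(\Lambda^{10}U_N)^T=\Lambda^{10}U_R$ and $F_N^T=F_R\oplus\bigoplus_\lambda(\Lambda^{10}U_R\wedge u_\lambda)\otimes u_\lambda$.
\item[(c)] $\Lambda^{r-1}U_R\otimes\det E(\Sigma)\cong\det J$. In particular, $\Aut\Sigma$ acts trivially on this line.
\end{enumerate}
\end{lem}

\begin{proof}
The star has $r+b-n$ edges, and $\dim\Mb_\Sigma=r+\ell+d$. These two numbers add up to $3g-3+n$, which gives (a). For (b), expand the exterior powers using $U_N=U_R\oplus\bigoplus_\lambda\Q u_\lambda$. The flip of $\lambda$ negates $u_\lambda$ and fixes the other summands, so a monomial is invariant exactly when each $u_\lambda$ occurs an even number of times. Finally, $\Lambda^{r-1}U_R\cong\det R\cong\det E(\Sigma)\otimes\det J$, which gives (c).
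\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}\label{sec:proof}

We must show that the cokernel $\sQ_{g,n}$ of \eqref{eq:inclusion} is acyclic. We first express it in terms of small complexes attached to the outer vertices of stars.

Let $w$ be an outer vertex of a star, and let $i$ be an edge at $w$, viewed as a marking of $\Mb_w$. Let $\sP_{w,i}$ be the quotient of $\GK^0_w$ by the subcomplex of graphs in which $i$ lies on a vertex of dimension zero. The class $\psi_i$ vanishes on such a vertex and is compatible with gluing maps. Multiplication by $\psi_i$ is therefore a map of complexes $\sP_{w,i}\otimes\Lef\to\GK^2_w$, and we set
\[
\sC_w=\Cone\Big(\bigoplus_i\sP_{w,i}\otimes\Lef\xrightarrow{\ (-\psi_i)\ }\GK^2_w\Big),
\]
where $i$ runs over the edges joining $w$ to the center. Note that $\sC_w=0$ if $d_w=0$.

\begin{lem}\label{lem:graded}
The complex $\sQ_{g,n}$ has a finite filtration whose associated graded is, up to degree shifts, the direct sum over stars $\Sigma$ of the complexes
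\begin{equation}\label{eq:graded}
\Big(\Lambda^{10}U_N\otimes\det E(\Sigma)\otimes\bigoplus_w\Big(\sC_w\otimes\bigotimes_{w'\neq w}\GK^0_{w'}\Big)\Big)_{\Aut\Sigma}\otimes\stw,
\end{equation}
where $w$ and $w'$ run over the outer vertices.
\end{lem}

\begin{proof}
By (H1) and the K\"unneth formula, a generator of $\GK^{13}_{g,n}$ has either two vertices with decorations of degrees 11 and 2, or one vertex with a decoration of degree 13. In the second case we apply (H3) or Lemma~\ref{lem:split}(b). In every genus, the maps $\iota_S$ that occur there are exactly those whose second factor has positive dimension. So $\sQ_{g,n}$ is spanned, subject only to linearity and isomorphisms, by centered graphs $\Gamma$ with an element of $\det E(\Gamma)$, a class $\alpha\in H^{11}$ at the center, and one of the following:
\begin{enumerate}
\item[(i)] a class in $H^2$ at an outer vertex;
\item[(ii)] a \emph{crossed edge} $i$, joining the center to an outer vertex of positive dimension.
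\end{enumerate}
A generator of type (ii) stands for the contracted graph $\Gamma/i$, with the Gysin image of $\alpha$ at the merged vertex. We identify $\det E(\Gamma/i)$ with $\det E(\Gamma)$ by placing $i$ first.

Filter by the valence $m$ of the center. A degeneration of the center either kills $\alpha$ or lowers $m$. Thus, modulo lower valence, $\partial$ acts on a generator of type (i) only at the outer vertices.

For a generator of type (ii), we use the excess intersection formula for boundary divisors \cite[Appendix~A]{GP}. It says that the differential has two parts. The transverse part degenerates a vertex of $\Gamma$ in all possible ways, pulls back $\alpha$, and then pushes forward along $i$. The self-intersection part is $\Gamma$ itself, with $i$ uncrossed and with decoration $-(\psi_p+\psi_q)\alpha$, where $p$ and $q$ are the central and outer halves of $i$.

The terms in which the center degenerates are zero, or are generators of type (i) or (ii) of lower valence. Among the other terms, two kinds are not already of type (i) or (ii): the term $\psi_p\alpha$, and the degenerations after which $i$ ends at a vertex of dimension zero. These have a class in $H^{13}$ on a genus 1 vertex of valence $m$ and $m+1$, respectively. By Lemma~\ref{lem:split}(b), they are equal in $\sQ_{g,n}$ to sums of generators of type (ii) whose centers have valence at most $(m+1)-2$, because $|N/S|\leq|N|-2$ when $|S|\geq3$.

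Hence $\partial$ respects the filtration, and these two kinds of terms disappear in the associated graded. What remains are the other degenerations of outer vertices and the term $-\psi_q\alpha$. They do not change the star of $\Gamma$, and together with (H2) they give \eqref{eq:graded}.
\end{proof}

Now assume $e\leq 2$, and let $\Sigma$ be a star for which \eqref{eq:graded} is nonzero. Then $d\geq1$, since some $\sC_w$ is nonzero, and $r\geq 11$ by Lemma~\ref{lem:star}(b). Lemma~\ref{lem:star}(a) forces
\[
r=11\qquad\text{and}\qquad b+d\leq2.
\]
Let $G_w$ be the group of permutations of the edges joining $w$ to the center. To prove that \eqref{eq:graded} is acyclic, we may replace $\Aut\Sigma$ by its subgroup $T\times\prod_wG_w$, since the coinvariants of the whole group are a direct summand of those of the subgroup. By Lemma~\ref{lem:star}(b) and (c), the $T$-coinvariants of $\Lambda^{10}U_N\otimes\det E(\Sigma)$ form a trivial representation. It is therefore enough to show that $(\sC_w)_{G_w}$ is acyclic when $d_w$ is 1 or 2.

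\smallskip

\emph{Case 1: $d_w=1$.} Here $\Mb_w$ is $\Mb_{0,4}$ or $\Mb_{1,1}$, and only the graph without edges contributes to $\sC_w$. So $(\sC_w)_{G_w}$ is the cone of $-\psi\colon\Lef\to H^2(\Mb_w)$. This map is an isomorphism, because $\psi$ has positive degree on both curves.

\smallskip

\emph{Case 2: $d_w=2$.} Here $\Mb_w$ is $\Mb_{0,5}$ or $\Mb_{1,2}$. Since $b=0$, the group $G_w$ permutes all of the markings, and $(\GK^2_w)_{G_w}$ is acyclic by (H4). The complex $(\bigoplus_i\sP_{w,i})_{G_w}$ has a basis of two graphs: the one without edges, and the one with a single edge in which $i$ lies on a four-valent vertex of genus zero. A single edge introduces no signs, so the differential takes the first to a positive multiple of the second. This complex is thus acyclic as well, and so is the cone. \qed

\section{Computations in excess at most 2}

It remains to find the cohomology of $\sK_{g,n}$ for $e\leq2$. Grouping centered graphs by their stars gives a decomposition of vector spaces
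\[
\sK_{g,n}=\bigoplus_\Sigma\sK_\Sigma,\qquad
\sK_\Sigma=\Big(F_N\otimes\det E(\Sigma)\otimes\bigotimes_{w\text{ outer}}\GK^0_w\Big)_{\Aut\Sigma}.
\]
By Lemma~\ref{lem:star}(b), the summand $\sK_\Sigma$ vanishes unless
\begin{equation}\label{eq:condition}
r\geq12,\qquad\text{or}\qquad r=11\text{ and }\ell\geq1.
\end{equation}
If $d=0$, then every outer vertex is trivalent of genus zero, and we call it a \emph{tripod} if it has no legs. In this case $\sK_\Sigma$ lies in degree $13+|E(\Sigma)|=13+r+b-n$. Since $\Aut\Sigma$ permutes the loops transitively, Lemma~\ref{lem:star}(b) and (c) give
\begin{equation}\label{eq:summand}
\sK_\Sigma\cong
\begin{cases}
\det J & \text{if } d=0,\ r=11,\ \ell\geq1,\\
\det J\otimes(U_R)_{\Aut\Sigma} & \text{if } d=0,\ r=12,\ \ell=0.
\end{cases}
\end{equation}
In the second line we used that $F_R=\Lambda^{11}U_R\otimes U_R$ when $r=12$.

\subsection{Nonpositive excess and proof of Proposition~\ref{prop:vanishing}}

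By Lemma~\ref{lem:star}(a), condition \eqref{eq:condition} implies $e\geq1$. So $\sK_{g,n}=0$ for $e\leq0$, and Proposition~\ref{prop:vanishing} follows from Proposition~\ref{prop:reduction}.

\subsection{Excess 1}

The only possibility is $(r,\ell,b,d)=(11,1,0,0)$. There is one such star, with one loop, $(g-2)/2$ tripods, and all legs at the center. By \eqref{eq:summand}, the complex $\sK_{g,n}$ is $V_{1^n}$, placed in degree $24-n=3g+n-2$. This proves Theorem~\ref{thm:main} for $3g+2n=26$.

\subsection{Excess 2}

Now there are four possibilities for $(r,\ell,b,d)$. The first is $(11,1,0,1)$. For such a star, $F_N^T\otimes\det E(\Sigma)$ is a trivial representation, and one outer vertex has type $(0,4)$ or $(1,1)$ and carries no legs. The center has valence 12, so every degeneration of the center kills its decoration. Thus $\sK_\Sigma$ is a subcomplex, and it is acyclic by (H4) with $k=0$.

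We divide by these acyclic subcomplexes. The other three possibilities have $d=0$, and they give the following stars.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{star} & (r,\ell,b) & \text{tripods} & \text{degree} & \text{contribution for } g\geq3\\ \hline
A & (11,2,0) & (g-3)/2 & 24-n & V_{1^n}\\
B_1,\dots,B_n & (11,1,1) & (g-3)/2 & 25-n & V_{1^n}\otimes\Q^n\\
D & (12,0,0) & (g-1)/2 & 25-n & V_{1^n}\otimes\Q^n
\end{array}
\]
In $B_j$, the leg $j$ lies on an outer vertex that is joined to the center by two edges. The last column is read off from \eqref{eq:summand}. Indeed, the $B_j$ together give the representation induced from the sign representation of $\bbS_{n-1}$. For $D$, the orbits of $\Aut D$ on $R$ are the $n$ legs and the set of all edges, so $(U_R)_{\Aut D}\cong\Q^n$. Note that $25-n=3g+n-2$.

If $(g,n)=(1,12)$, then only $D$ exists, and it has no edges. It contributes $V_{1^{12}}\otimes U_{\{1,\dots,12\}}\cong V_{21^{10}}$ in degree 13. If $(g,n)=(9,0)$, then only $A$ contributes, and we get $\Q$ in degree 24.

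In the remaining cases $g\geq3$ and $n\geq3$, and we claim that $\partial$ is nonzero on $\sK_A$. Let $\{s,t\}$ and $\{s',t'\}$ be the loops of $A$. Put $u=s-t$, and let $\beta$ span $\Lambda^{10}U_R$. Then $\sK_A$ is spanned by the class of
\[
x=(\beta\wedge u)\otimes u.
\]
Fix a leg $j$. The component of $\partial x$ in $\sK_{B_j}$ is the sum of the images of $x$ under the four maps $F_N\to F_{N/S}$, where $S=\{j,a\}$ and $a\in\{s,t,s',t'\}$. In each case one loop survives, and its flip fixes a subspace $U'\subset U_{N/S}$ of dimension 10.
\begin{itemize}
\item If $a$ is $s$ or $t$, the surviving loop is $\{s',t'\}$. Both $U_R$ and $u$ map into $U'$, so $\beta\wedge u$ maps into $\Lambda^{11}U'=0$.
\item If $a=s'$, the surviving loop is $\{s,t\}$. The kernel of $U_N\to U_{N/S}$ is spanned by $j-s'$, which does not lie in $U_R$. So $U_R$ maps isomorphically onto $U'$, and $x$ maps to a generator of the line $\sK_{B_j}$.
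\item If $a=t'$, we get the same generator as for $a=s'$, because the flip of $\{s',t'\}$ fixes $x$ and fixes every edge.
\end{itemize}
The sum is twice a generator, which proves the claim. The cohomology is therefore concentrated in degree $25-n$, where it is the quotient of
\[
(V_{1^n}\otimes\Q^n)^{\oplus2}\cong V_{1^n}^{\oplus2}\oplus V_{21^{n-2}}^{\oplus2}
\]
by one copy of $V_{1^n}$. In view of Proposition~\ref{prop:reduction}, Theorem~\ref{thm:main} follows. \qed

\end{document}
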